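\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lema}[theo]{Lemma}
\newenvironment{pf}{\medskip\noindent{\bf Proof:} }{\hfill$\square$\medskip}
\newcommand{\Lk}{\operatorname{Link}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\al}{\mathsf a}
\newcommand{\sy}{\mathsf b}
\newcommand{\cy}{\mathsf c}

\begin{document}
\title{The connectivity of cycle-free chessboard complexes\\ at each prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cycle-free chessboard complex $\Omega_n$ arises in the symmetric homology of algebras. Vre\'cica and \v Zivaljevi\'c proved that it is roughly $2n/3$-connected. For every prime $p$, and all $n$ beyond a bound polynomial in $p$, we determine exactly the degrees in which $\Omega_n$ has non-zero homology mod $p$. The first of them is $(1-1/p)n+O(p)$ for odd $p$ and $3n/4+O(1)$ for $p=2$, and the integral homology has $p$-torsion there. A vanishing bound weaker by $O(p^2)$ holds for all $n$.
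\end{abstract}

\section{Introduction}

A placement of non-attacking rooks on an $n\times n$ board can be read as a directed graph on $[n]$ whose components are paths and cycles. All placements form the chessboard complex $\Delta_n$, and those without cycles form its subcomplex $\Omega_n$. The suspension of $\Omega_n$ is the complex $Sym_*^{(n-1)}$, from which Ault and Fiedorowicz \cite{AF} built a spectral sequence converging to symmetric homology.

Vre\'cica and \v Zivaljevi\'c \cite{VZ} proved that $\Omega_n$ is $\mu_n$-connected, where $\mu_n=\lfloor(2n-1)/3\rfloor-2$. They showed that this is tight for $n\equiv2\pmod3$ and conjectured that it is always tight; the conjecture is listed as open in \cite{CCS}. Ault and Fiedorowicz found no torsion for $n\le8$. They asked whether the homology is always torsion-free, and whether the connectivity bound can be raised substantially.

In this paper we determine the connectivity one prime at a time. Given a prime $p$, put
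$$
q=\begin{cases}p,&p\text{ odd},\\ 4,&p=2,\end{cases}\qquad
c_q=\Big\lfloor\frac{(q-1)^2}4\Big\rfloor,\qquad
\kappa_q=q-1+\sum_{i=1}^{q-2}i^2 .
$$
Our main result (Theorems~\ref{thm:main} and \ref{thm:tight}) gives an explicit $j_0=O(q^{12})$ such that for all $j\ge j_0$
$$
\widetilde H_{n-j-1}(\Omega_n;\Z)\quad
\begin{cases}
\text{is finite of order prime to $p$}&\text{if } n<qj-c_q,\\
\text{has an element of order $p$}&\text{if } n\ge qj-c_q.
\end{cases}
$$
Consequently (Corollary~\ref{cor:range}), for $n\ge qj_0$,
\begin{equation}\label{eq:range}
\widetilde H_i(\Omega_n;\F_p)\ne0\iff i_p(n)\le i\le n-2,\qquad
i_p(n):=n-1-\Big\lfloor\frac{n+c_q}q\Big\rfloor .
\end{equation}
So the slope $2/3$ of \cite{VZ} is due to the prime $3$ alone. With no restriction on $j$ we prove the vanishing statement for $n<qj-\kappa_q$ (Theorem~\ref{thm:uniform}); for $p=3$ this is the range of \cite{VZ}. We do not determine the exact threshold for $j<j_0$, and state a conjecture about it in Section~\ref{sec:rest}.

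\subsection{Torsion in graph complexes}

The connectivity bound for ordinary chessboard complexes is due to Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}. Friedman and Hanlon \cite{FH} computed the rational homology, which vanishes in a much longer range. Shareshian and Wachs \cite{SW}, extending Bouc's work on matching complexes \cite{Bo}, showed that the bound is nevertheless tight because of $3$-torsion. Jonsson found more $3$-torsion \cite{Jo1}, and torsion of orders $5,7,11,13$ in matching complexes \cite{Jo2}. We need the exact behaviour of nearly square chessboard complexes at every prime. Knowing no published source, we prove it here (Propositions~\ref{prop:chess} and \ref{prop:nonzero}).

Two earlier ideas underlie our argument. From \cite{VZ} we take the induction over boards with extra rows and columns. From \cite{Bo,SW} we take the decomposition of a bottom homology class into products of small cycles. Our factors are the fundamental cycles of the pseudomanifolds $\Delta_{t+1,t}$, which appear in \cite{SW} in a basis for top homology.

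The difficulty special to $\Omega_n$ is that its rows cannot be permuted independently of its columns. Creating rows that can be permuted costs the constant $\kappa_q$. To reach $c_q$ we show that long directed cycles do not affect the homology in question, and that short ones can be broken up by the factors of the decomposition.

\section{Cycle-free chessboard complexes}

We fix $p$ and put $\Lambda=\Z_{(p)}$. The rook $(u,w)$ stands in row $u$ and column $w$, and is also the edge $u\to w$. A \emph{placement} is a set of non-attacking rooks. From now on a directed cycle (possibly a loop) is called a \emph{circuit}, and ``cycle'' has its homological meaning.

Oriented placements are written as exterior products of rooks. Chains on disjoint sets of rows and columns can then be multiplied, and $\partial$ is a derivation. We grade the augmented chain complex $C(K)$ by the number of rooks and write
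$$h_k(K)=\widetilde H_{k-1}(K;\Lambda).$$
The void complex, which has no faces at all, is allowed and has zero homology.

\begin{prop}\label{prop:mono}
For $n\ge1$ and any coefficients, $\widetilde H_i(\Omega_n)$ is a direct summand of $\widetilde H_{i+1}(\Omega_{n+1})$. The same holds for $\Delta_n$, compatibly with the inclusions $\Omega_n\subset\Delta_n$.
\end{prop}

\begin{pf}
Put $v=n+1$. For $\sigma\in\Delta_n$ and $u\in[n]$, obtain $\sigma^u$ by moving the rook in row $u$, if there is one, to row $v$. Define
$$Y\sigma=\sum_{u\in[n]}(u,v)\,\sigma^u-\sum_w(v,w)\,\sigma,$$
where $w$ runs over the empty columns of $\sigma$ in $[n]$. Each term inserts $v$ into a component of $\sigma$, so $Y$ maps $C(\Omega_n)$ to $C(\Omega_{n+1})$. If $\sigma$ has $k$ rooks, then
$$(\partial Y+Y\partial)\sigma=\sum_{u\in[n]}\sigma^u-(n-k)\sigma-\sum_{u\text{ occupied}}\sigma^u=0 .$$
Taking the coefficient of $(1,v)$ and renaming row $v$ as row $1$ is a left inverse of $Y$. It also anticommutes with $\partial$ and preserves the absence of circuits.
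\end{pf}

\section{Admissible complexes}

A \emph{board} consists of disjoint finite sets $A$ (sources), $X$ (inner vertices) and $B$ (sinks). Its rows are $A\cup X$ and its columns are $X\cup B$. At most one inner vertex may be designated as the \emph{mark}. We put $d=|A|-|B|$. For a complex $K$ on this board, the \emph{type} of the group $h_k(K)$ is the pair
$$(\alpha,\beta)=(|A|+|X|-k,\ |X|+|B|-k)$$
of the numbers of empty rows and columns. Thus $\alpha-\beta=d$.

\begin{defin}
A \emph{route} is a directed path from a source or from the mark to a sink. A complex $K$ is \emph{admissible} if it consists of the placements containing no member of a family $\cF$, where each member of $\cF$ is a disjoint union of circuits and routes. If no routes occur in $\cF$, then $K$ is of \emph{circuit type}.
\end{defin}

The complex $\Omega_{n,m}$ of \cite{VZ} has $|X|=n$, $|A|=m$, $B=\emptyset$ and all circuits forbidden. In particular $\Omega_n=\Omega_{n,0}$, and $h_{n-j}(\Omega_n)$ has type $(j,j)$.

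We use two operations. First, the link of a face $\sigma$ lives on the board obtained by deleting the circuits and the source-to-sink paths of $\sigma$ and contracting each remaining path to a vertex. This vertex is a source if the path starts at a source, a sink if it ends at a sink, and inner otherwise. In the last case it is marked if the path contains the mark. The number $d$ is unchanged, the number of sinks does not grow, and $h_{k-|\sigma|}(\Lk\sigma)$ has the same type as $h_k(K)$.

Second, for $S\subset A$ and a set $T$ of columns, remove the rows $S$ and the columns $T$, and regard the vertices of $T\cap X$ as new sources. On this board let
$$K_{S,T}=\{\tau:\ \tau\cup\sigma\in K\text{ for every placement }\sigma\subset S\times T\}.$$

\begin{prop}
If $K$ is admissible, or of circuit type, then so are its links and the complexes $K_{S,T}$.
\end{prop}

\begin{pf}
The link of $\sigma$ is defined by the sets $\phi\setminus\sigma$, where $\phi\in\cF$ and $\phi\cup\sigma$ is a placement. Contraction shortens or removes each circuit or route of $\phi$. The complex $K_{S,T}$ is defined by those sets $\phi\setminus(S\times T)$ which lie on the new board. Here a route can only lose its first edge, and what is left of it starts at a new source.
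\end{pf}

Let $K^\circ\subset K$ be the admissible subcomplex of faces which contain no route.

\begin{prop}\label{prop:routes}
If $h_{k-|\lambda|}((\Lk\lambda)^\circ)=0$ for every non-empty union of routes $\lambda\in K$, then $h_k(K^\circ)\to h_k(K)$ is onto.
\end{prop}

\begin{pf}
Filter $K$ by the number of rooks lying on routes. The first term is $K^\circ$, and the successive quotients are direct sums of the complexes $\lambda\cdot C((\Lk\lambda)^\circ)$.
\end{pf}

We call $K$ \emph{regular at the column $v$} if it is invariant under the group $\Sg_A$ permuting the source rows, and if $\sigma\cup\{(u,v)\}\in K$ whenever $\sigma\in K$ leaves the column $v$ and a row $u\in A$ empty. A complex of circuit type is regular at every column, because no circuit meets a source. For admissible $K$, the complex $K^\circ$ is regular at the mark $v$: in its faces $v$ does not lead to a sink, so adding $(u,v)$ creates no route.

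\section{Blocks}

A \emph{block} is a pair $(S,T)$ of a set of rows and a set of columns whose sizes differ by one. It is \emph{tall} if $|S|>|T|$ and \emph{wide} otherwise, and its \emph{size} is $i=\min(|S|,|T|)$. Let $\theta(S,T)$ be the chain obtained by antisymmetrizing a placement of $i$ rooks in $S\times T$ over the permutations of the larger set. It is defined up to sign, and equals $\pm1$ when $i=0$. It is a cycle, since antisymmetrization kills any placement leaving two lines of the larger set empty. For a new row $u$ and a new column $w$,
\begin{equation}\label{eq:grow}
\theta(S\cup u,T\cup w)=\pm(u,w)\,\theta(S,T)+\text{terms without }(u,w).
\end{equation}

If $S\subset A$, multiplication by $\theta(S,T)$ maps $h_{k-i}(K_{S,T})$ to $h_k(K)$. If the second group has type $(\alpha,\beta)$, then the first has type $(\alpha-1,\beta)$ for a tall block and $(\alpha,\beta-1)$ for a wide one.

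For $S\subset A$ put $\al_S=\sum_{\pi\in\Sg_S}\operatorname{sgn}(\pi)\pi$ and $\sy_S=\sum_{\pi\in\Sg_S}\pi$. If $|S|=3$, let $\cy_S$ be the sum of the three even permutations of $S$.

\begin{lema}\label{lem:local}
Let $K$ be regular at $v$, let $S\subset A$, and suppose that
\begin{equation}\label{eq:min}
h_{k-|\sigma|}(\Lk\sigma)=0\quad\text{for every non-empty face }\sigma\in K.
\end{equation}
\begin{enumerate}
\item[(a)] If $|S|=t+1$, then $\al_Sh_k(K)\subset\sum_{|T|=t}\theta(S,T)\,h_{k-t}(K_{S,T})$.
\item[(b)] If $|S|=s$, then $\sy_Sh_k(K)\subset\sum_{|T|=s+1,\ v\in T}\theta(S,T)\,h_{k-s}(K_{S,T})$.
\item[(c)] If $|S|=3$ and $h_{k-3}(K_{S,T})=0$ whenever $|T|=4$, then\\ $\cy_Sh_k(K)\subset\sum_{|T|=2}\theta(S,T)\,h_{k-2}(K_{S,T})$.
\end{enumerate}
\end{lema}

\begin{pf}
(a) The faces with an empty row in $S$ form a subcomplex, and the quotient is a direct sum of shifted chain complexes of links. By (\ref{eq:min}), every class is represented by a cycle $z$ in this subcomplex. The operator $\al_S$ kills the faces with two empty rows in $S$. Hence $\al_Sz=\sum_T\theta(S,T)z_T$, and $z_T\in C(K_{S,T})$ by invariance. The summands have disjoint supports, as do their boundaries, so each $z_T$ is a cycle.

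(b) Let $L\subset K$ consist of the faces in which column $v$ is empty or is occupied from a row of $S$. By (\ref{eq:min}), $h_k(L)\to h_k(K)$ is onto. Let $L'\subset L$ consist of the faces in which column $v$ is occupied or some row of $S$ is empty. By regularity, the faces of $L\setminus L'$ are the unions $\sigma\cup\tau$, where $\sigma$ is a placement of $s$ rooks in $S\times(T\setminus v)$, $|T|=s+1$, $v\in T$, and $\tau\in K_{S,T}$.

Pass to coinvariants under $G=\Sg_S$, which amounts to forgetting in which row of $S$ a rook stands. By regularity $C(L')_G$ is the chain complex of a cone, with apex the rook in column $v$. So the projection
$$C(L)_G\longrightarrow C(L,L')_G\cong\bigoplus_TC(K_{S,T})[s]$$
is a quasi-isomorphism. Let $\eta_T$ be the alternating sum, over $w\in T$, of the classes of placements of $s$ rooks in $S\times(T\setminus w)$. It is a cycle in the coinvariants, being the boundary of a simplex with vertex set $T$. Multiplication by the elements $\pm\eta_T$ is a section of the projection, hence a quasi-isomorphism. Finally, $\sy_S$ factors through $C(L)_G$ and sends $\eta_T$ to $\pm\theta(S,T)$.

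(c) Now $h_k(L,L')=0$, so every class comes from $L'$. Write $S=\{u_1,u_2,u_3\}$, let $G$ be the group of even permutations of $S$, and filter $C(L')_G$ by the number of rooks outside column $v$. The graded complex has one summand for each orbit of faces with column $v$ empty. If such a face has $0$ or $2$ rooks in the rows $S$, the summand is an isomorphism $\Lambda\to\Lambda$. If it has one, the summand is the sum map $\Lambda^2\to\Lambda$.

The chain $\eta_w=((u_1,v)-(u_2,v))(u_3,w)$ is a cycle in the coinvariants. By the computation just made, $\bigoplus_w\eta_w\,C(K_{S,\{v,w\}})\to C(L')_G$ is a quasi-isomorphism. It remains to note that $\cy_S\eta_w=\pm\theta(S,\{v,w\})$.
\end{pf}

The next lemma shows that these operators account for the whole homology group. Part (a) is a group algebra version of a phenomenon known for symmetric and exterior powers in tensor categories, see \cite{CEN}.

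\begin{lema}\label{lem:ideal}
Let $H$ be a $\Lambda\Sg_A$-module and $u_0\in A$. In the sums below, $S$ runs over subsets of $A$ containing $u_0$.
\begin{enumerate}
\item[(a)] If $p$ is odd, $s,t\ge1$, $s+t\le q$ and $|A|>t(s-1)$, then
$$H=\sum_{|S|=t+1}\al_SH+\sum_{|S|=s}\sy_SH.$$
\item[(b)] If $p=2$ and $|A|\ge3$, then
$$H=\sum_{|S|=3}\cy_SH+\sum_{|S|=2}\al_SH=\sum_{|S|=3}\cy_SH+\sum_{|S|=2}\sy_SH.$$
\end{enumerate}
\end{lema}

\begin{pf}
Since $\pi\al_S=\al_{\pi S}\pi$, the elements $\al_S$ with $|S|$ fixed and positive generate the same right ideal as two-sided ideal. Those with $u_0\in S$ already generate this right ideal. Indeed, for $u_0\notin S$,
$$\al_S=\al_{S\cup u_0}+\sum_{u\in S}\al_{(S\setminus u)\cup u_0}\,(u\,u_0),$$
and $\al_{S\cup u_0}$ is a right multiple of each $\al_{(S\setminus u)\cup u_0}$. The same holds for $\sy_S$ after a change of sign. So we may work with two-sided ideals.

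(a) The case $s=1$ is trivial. Let $s\ge2$, number the elements of $A$, and let $J$ be the ideal generated by the operators in question. For a partition $\mu$ of $i$, let $y_\mu$ be a Young symmetrizer and $P_\mu$ the product of the hook lengths. The central idempotent of $\mathbb Q\Sg_i$ belonging to $\mu$ is $e_\mu=P_\mu^{-2}\sum_\pi\pi y_\mu\pi^{-1}$. If all hook lengths are less than $p$, then $e_\mu$ lies in the ideal of $\Lambda\Sg_i$ generated by $y_\mu$.

We show by descending induction on $|\lambda|$ that $e_\lambda\in J$ for each $\lambda$ with at most $t$ rows and $s-1$ columns. We have $|\lambda|<|A|$. The branching rule gives $e_\lambda=\sum_\mu e_\lambda e_\mu$, where $\mu$ is $\lambda$ with one box added. The hook lengths of $\mu$ are at most $s+t-1<p$. If $\mu$ has $t+1$ rows or $s$ columns, then $y_\mu\in J$ and so $e_\mu\in J$. Otherwise $e_\mu\in J$ by induction. Taking $\lambda=\emptyset$ gives $1\in J$.

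(b) Work in $\Lambda\Sg_{S_0}$ for one triple $S_0\ni u_0$. Modulo the elements $\al_S$ with $|S|=2$, all transpositions equal $1$. Modulo the elements $\sy_S$ they all equal $-1$. In both cases $\cy_{S_0}$ becomes the unit $3$.
\end{pf}

\begin{cor}\label{cor:step}
Let $K$ be of circuit type, on a board with at least one column, and assume (\ref{eq:min}). Let $s,t\ge0$ and $s+t\le q$. Consider the following conditions on blocks with $S\subset A$:
\begin{enumerate}
\item[(T)] $h_{k-i}(K_{S,T})=0$ for all tall blocks of size $i\ge t$;
\item[(W)] $h_{k-i}(K_{S,T})=0$ for all wide blocks of size $i\ge s$.
\end{enumerate}
Then $h_k(K)=0$ in each of the following cases:
\begin{itemize}
\item $s=0$ and (W) holds;
\item $t=0$, $A\ne\emptyset$ and (T) holds;
\item $s,t\ge1$, both (T) and (W) hold, $|A|>t(s-1)$, and in addition $|A|\ge3$ if $p=2$ and $s\ge2$.
\end{itemize}
\end{cor}

\begin{pf}
For $|S|\le1$ we have $\al_S=\sy_S=1$, so Lemma~\ref{lem:local} covers the first two cases and the third with $s=1$. Otherwise combine it with Lemma~\ref{lem:ideal}. If $p=2$, then $(s,t)$ is $(2,1)$, $(3,1)$ or $(2,2)$, and $\cy_Sh_k(K)=0$ by Lemma~\ref{lem:local}(c). We use the decomposition with $\al_S$ if $t=1$, and the one with $\sy_S$ if $t=2$.
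\end{pf}

\section{Complexes $\Omega_{n,m}$}

\begin{prop}\label{prop:rough}
Let $K$ be admissible and let $h_k(K)$ have type $(\alpha,\beta)$. If $k<(q-1)(\beta-|B|)-\kappa_q$, then $h_k(K)=0$.
\end{prop}

\begin{pf}
Suppose first that $B=\emptyset$, so that $K$ is of circuit type. For $1\le i\le q-1$ put $m_i=1+\sum_{l=2}^i(q-l)$. These numbers increase strictly and their sum is $\kappa_q$. Put $\psi(m)=\sum_i\max(0,m_i-m)$, so that $\psi(m)\le\kappa_q$. We prove the stronger claim that $h_k(K)=0$ if
$$k<(q-1)\beta-\psi(m),\qquad m=|A|,$$
by induction on the total number of rows and columns.

We may assume $k\ge0$. Then $\beta\ge1$, so the board has a column. Condition (\ref{eq:min}) holds by induction. Let $s$ be the number of $i$ with $m_i\le m$, and $t$ the number with $m_i\ge m$. Then
$$s+t\le q,\qquad \psi(m-1)=\psi(m)+t,\qquad\psi(m+1)=\psi(m)-(q-1-s).$$
A tall block changes $(m,\beta)$ to $(m-1,\beta)$, and a wide one changes it to $(m+1,\beta-1)$. So (T) and (W) hold by induction. If $s\ge1$, then $m\ge m_s\ge1+(s-1)(q-s)>t(s-1)$. Also $m_2=3$ when $q=4$. Corollary~\ref{cor:step} proves the claim.

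For general $B$ use the same induction. Again (\ref{eq:min}) holds, so for a sink $w$ the map $h_k(K_{\emptyset,\{w\}})\to h_k(K)$ is onto. Removing the column $w$ does not change $\beta-|B|$.
\end{pf}

\begin{theo}\label{thm:uniform}
For all $n,m,j$ with $n<qj-\kappa_q$ we have $\widetilde H_{n-j-1}(\Omega_{n,m};\Z_{(p)})=0$. In particular this holds for $\Omega_n$.
\end{theo}

\begin{pf}
Apply Proposition~\ref{prop:rough} with $k=n-j$, $\beta=j$ and $B=\emptyset$.
\end{pf}

For $p=2,3,5$ the ranges are $n<4j-8$, $n<3j-3$ and $n<5j-18$. For odd $p$ the proof used only the inequality $q\le p$, so the last range is valid for every $p\ge5$.

\section{Complexes $\Delta_{m,n}$ and the removal of circuits}

For $\alpha,\beta\ge0$ put $\omega=\max(0,\alpha+\beta-q+1)$ and
\begin{equation}\label{eq:N}
N=N(\alpha,\beta)=\alpha\beta-\lfloor\omega^2/4\rfloor,\qquad s=\alpha-\lfloor\omega/2\rfloor,\qquad t=\beta-\lfloor\omega/2\rfloor .
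\end{equation}
Assume that $d=\alpha-\beta$ satisfies $|d|\le q-1$. If $\alpha\beta=0$, then $N=0$. Otherwise direct calculation gives $s,t\ge0$, $s-t=d$, $s+t\le q$, and
\begin{equation}\label{eq:diff}
\begin{gathered}
N(\alpha-1,\beta)=N-t,\qquad N(\alpha,\beta-1)=N-s,\\
N(\alpha-1,\beta-1)\ge N-(q-1),\qquad st\le N\le(q-1)\beta .
\end{gathered}
\end{equation}
In particular $t=0$ if $d=q-1$, and $s=0$ if $d=1-q$. If $\alpha+\beta\ge q-1$, then $s+t\ge q-1$. Finally, $N(j,j)=(q-1)j-c_q$ for $2j\ge q-1$.

The \emph{defect} of a group $h_k(K)$ of type $(\alpha,\beta)$ is $N(\alpha,\beta)-k$.

\begin{prop}\label{prop:chess}
Let $K$ be a full chessboard complex with $|d|\le q-1$. If $h_k(K)$ has positive defect, then it is zero.
\end{prop}

\begin{pf}
Regard all rows as sources and all columns as sinks, and use induction on the size of the board. Then (\ref{eq:min}) holds. We may assume $k\ge0$, so $N>0$ and $\alpha,\beta\ge1$. Since $h_0(K)=0$ for a non-empty board, we may assume $k\ge1$.

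Let $e$ be the defect, and put $s'=\max(0,s-e+1)$ and $t'=\max(0,t-e+1)$. By (\ref{eq:diff}) and induction, (T) holds for $t'$ unless $d=1-q$, and (W) holds for $s'$ unless $d=q-1$. In these exceptional cases $s'=0$ and $t'=0$ respectively, so the missing condition is not needed. If $s',t'\ge1$, then
$$t'(s'-1)\le t(s-e)\le st-e\le k<|A|,\qquad |A|=\alpha+k\ge s'+1 .$$
So Corollary~\ref{cor:step} applies to $(s',t')$.
\end{pf}

Thus a cycle of positive defect bounds once circuits are allowed. We now show that after multiplication by enough blocks it bounds without them. Put
$$E=(q-1)(q^2+1)+\kappa_q,\qquad r=E(E+1)/2 .$$

\begin{prop}\label{prop:lift}
Let $K$ be of circuit type, with $|B|\le q^2$ and $|d|\le q-1$, and let $z$ be a cycle in a degree $k$ of positive defect. Enlarge the board by $r$ disjoint blocks $(S_l,T_l)$, whose rows are new sources and whose columns are new sinks. Let $\widehat K$ be the complex on the larger board defined by the same family $\cF$. Then $\theta(S_1,T_1)\cdots\theta(S_r,T_r)\,z$ bounds in $\widehat K$.
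\end{prop}

\begin{pf}
Let $F_i$ consist of the faces of $K$ together with all placements having at most $i$ rooks on circuits. Then $F_0=K$, and $F_i$ is the full chessboard complex for large $i$. We have
\begin{equation}\label{eq:circ}
C(F_i,F_{i-1})=\bigoplus_\gamma\gamma\cdot C(\Omega^\gamma).
\end{equation}
Here $\gamma\notin K$ runs over unions of circuits with $i$ rooks, and $\Omega^\gamma$ is the complex of circuit-free placements avoiding the vertices of $\gamma$.

The group $h_{k+1-i}(\Omega^\gamma)$ has type $(\alpha-1,\beta-1)$, and $k+1\le(q-1)\beta$. By Proposition~\ref{prop:rough} this group is zero for $i>E$. So $h_k(F_E)$ injects into the homology of the full chessboard complex, and $z$ bounds in $F_E$ by Proposition~\ref{prop:chess}.

It now suffices to prove the following for every complex $K$ of circuit type, and to apply it for $i=E,E-1,\dots,1$ with fresh blocks each time. \emph{If a cycle $z$ of $K$ bounds in $F_i$, and $\Theta$ is the product of the cycles of $i$ new blocks, then $\Theta z$ bounds in the complex $F_{i-1}$ of the enlarged board.}

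Write $z=\partial y$ with $y=y'+\sum_\gamma\gamma y_\gamma$, where $y'\in C(F_{i-1})$ and $y_\gamma\in C(\Omega^\gamma)$. By (\ref{eq:circ}) each $y_\gamma$ is a cycle. For $\gamma=(u_1,w_1)\cdots(u_i,w_i)$ consider the cycle
$$\xi_\gamma=\pm\prod_{l=1}^i\theta(S_l\cup u_l,\ T_l\cup w_l).$$
By (\ref{eq:grow}) the sign can be chosen so that $\xi_\gamma=\Theta\gamma+\xi'_\gamma$, where each term of $\xi'_\gamma$ misses a rook of $\gamma$. Its rooks outside $\gamma$ meet a new source or sink, so they lie on no circuit. Hence $\xi'_\gamma y_\gamma\in C(F_{i-1})$. The chain
$$\Theta y-\sum_\gamma\xi_\gamma y_\gamma=\Theta y'-\sum_\gamma\xi'_\gamma y_\gamma$$
therefore lies in $C(F_{i-1})$, and its boundary is $\pm\Theta z$.
\end{pf}

\section{Complexes $\Omega_n$}

We come to the main theorem. Put
$$\ell=2(q^2+q),\qquad g=(q+2)\ell,\qquad M=(r+1)g-1,\qquad j_0=E(M+1).$$
Then $j_0=O(q^{12})$. We have not tried to optimize this bound.

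\begin{theo}\label{thm:main}
If $j\ge j_0$ and $n<qj-c_q$, then $\widetilde H_{n-j-1}(\Omega_n;\Z_{(p)})=0$. The same holds for every complex of circuit type with $X=[n]$ and $A=B=\emptyset$.
\end{theo}

\begin{pf}
Call an admissible complex \emph{tame} if $|B|\le q^2$ and
$$|d|\le q-1\quad(p\text{ odd}),\qquad\qquad -1\le d\le2\quad(p=2).$$
If $K$ is tame, so are $K^\circ$ and the links of $K$. Put $\beta_e=(E-e+1)(M+1)$. We prove the following statement by descending induction on $e=E,\dots,1$.

\medskip
$(P_e)$\quad\emph{If $K$ is tame and $h_k(K)$ has defect at least $e$ and $\beta\ge\beta_e$, then $h_k(K)=0$.}

\medskip\noindent
The theorem is a special case of $(P_1)$. Proposition~\ref{prop:rough} gives $(P_E)$, since $N\le(q-1)\beta$. Assume $(P_{e+1})$. Let $K$ be tame, and let $h_k(K)$ have defect $e$, with $k\ge0$ and $\beta\ge\beta_e$.

\medskip\noindent
\emph{Step 1. We may assume that $|B|=q^2$ and that all members of $\cF$ have at most $q$ rooks.}

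Split $q^2-|B|$ unmarked inner vertices, each into a source and a sink. This changes neither the complex nor $d$, and it turns circuits and routes through these vertices into unions of routes.

Next let $\phi\in\cF$ have more than $q$ rooks, and let $K^+$ be defined by $\cF\setminus\{\phi\}$. Either $K^+=K$, or
$$h_{k+1}(K^+,K)=h_{k+1-|\phi|}(\Lk_{K^+}\phi).$$
This group has type $(\alpha-1,\beta-1)$, and by (\ref{eq:diff}) its defect is at least $e+|\phi|-q>e$. So it vanishes, and $h_k(K)$ injects into $h_k(K^+)$. We remove all such $\phi$ in turn.

\medskip\noindent
\emph{Step 2. Splitting off a block.} We leave the case $p=2$, $d=2$ to Step~5. Fix a source $u_0$. We claim that $h_k(K)$ is a sum of subgroups $\theta(S,T)\,h_{k-i}(K_{S,T})$ such that:
\begin{itemize}
\item $S\subset A$ and $T\subset X$;
\item $K_{S,T}$ is tame, with $|d|\le1$ if $p=2$, and $h_{k-i}(K_{S,T})$ has defect $e$;
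\item $u_0\in S$, unless $K$ has $d=1-q$;
\item if the block is wide and the board has a mark, then $T$ contains it.
\end{itemize}

Let $v$ be the mark. If there is none, mark an inner vertex $v$ for this step only. By $(P_{e+1})$ and Proposition~\ref{prop:routes}, $h_k(K^\circ)\to h_k(K)$ is onto. The complex $K^\circ$ is regular at $v$, and it satisfies (\ref{eq:min}) by $(P_{e+1})$. We have $(K^\circ)_{S,T}\subset K_{S,T}$. Moreover $(K^\circ)_{S,T}$ is void if $S\ne\emptyset$ and $T$ contains a sink, because an edge from a source to a sink is a route. So it suffices to decompose $h_k(K^\circ)$. Let $s,t$ be as in (\ref{eq:N}). By (\ref{eq:diff}), tall blocks of size $t$ and wide blocks of size $s$ preserve the defect.

Let $p$ be odd. If $d=q-1$, use Lemma~\ref{lem:local}(a) with $S=\{u_0\}$. If $d=1-q$, use Lemma~\ref{lem:local}(b) with $S=\emptyset$. Otherwise $s,t\ge1$ and $|A|=q^2+d>t(s-1)$, and we combine Lemmas~\ref{lem:ideal}(a) and \ref{lem:local}.

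Let $p=2$. If $d=-1$, then $s=1$ and we use Lemma~\ref{lem:local}(b) with $S=\{u_0\}$. If $d\in\{0,1\}$, then $s=2$. Wide blocks of size $3$ then raise the defect, so the hypothesis of Lemma~\ref{lem:local}(c) holds by $(P_{e+1})$. For $d=0$ we have $t=2$, and we use Lemma~\ref{lem:ideal}(b) with $\sy_S$. For $d=1$ we have $t=1$, so tall blocks of size $2$ also raise the defect, and $\cy_Sh_k(K^\circ)=0$. We then use Lemma~\ref{lem:ideal}(b) with $\al_S$.

This proves the claim. Its proof needs only $\beta>\beta_{e+1}$.

\medskip\noindent
\emph{Step 3. Iteration.} Since $\beta_e-M>\beta_{e+1}$, we can apply Step~2 $M$ times in succession. The $i$-th application removes a set $S_i$ of sources and creates a set $T_i$ of new ones. We always choose $u_0$ to be a source which has been present longest. Thus $h_k(K)$ is generated by products
\begin{equation}\label{eq:prod}
\theta(S_1,T_1)\cdots\theta(S_M,T_M)\,z,
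\end{equation}
where $z$ is a cycle of defect $e$ in the last complex. Fix one such product, and let $A'$ and $X'$ be the sources and inner vertices of the last board.

There are always fewer than $q^2+q$ sources. Since $d$ changes at each step, at least one of any two consecutive steps removes an oldest source. So a source present after step $i$ is removed by step $i+\ell$, if $i+\ell\le M$. Tall blocks lower $d$, so a wide block occurs among the first $2q$ steps. Hence the original mark, if there is one, belongs neither to $X'$ nor to any $T_i$ with $i>\ell$.

\medskip\noindent
\emph{Step 4. The product (\ref{eq:prod}) bounds.} Let $I=\{g,2g,\dots,rg\}$ and $Z=\bigcup_{i\notin I}S_i\times T_i$. Enlarge the last board by the blocks $(S_i,T_i)$ with $i\in I$, treating their rows as sources and their columns as sinks. Let $\widehat K$ consist of the placements $\tau$ on this board such that $\tau\cup\sigma\in K$ for every placement $\sigma\subset Z$. It is defined by forbidding those sets $\phi\setminus Z$, $\phi\in\cF$, which lie on the enlarged board. We claim that each of them is a union of circuits in $X'$.

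Put $S_{M+1}=A'$. Suppose that such a $\phi$ uses a row $x_0\in S_{i_0}$ with $i_0\in I\cup\{M+1\}$, so that $i_0$ is a positive multiple of $g$. By Step~3, $x_0\in T_{i_1}$ for some $i_1$ with $i_0-\ell\le i_1<i_0$. So $x_0$ is an unmarked inner vertex of the original board, and $\phi$ must also use the column $x_0$. Since $i_1\notin I$, the rook of $\phi$ in that column lies in $Z$. Its row $x_1$ therefore belongs to $S_{i_1}$.

This argument can be made $q$ times, because the indices remain in the interval $[i_0-q\ell,\,i_0)$, which misses $I$ and lies above $\ell$. It yields $q+1$ distinct rows $x_0,\dots,x_q$ used by $\phi$, contrary to Step~1.

So all rows of $\phi\setminus Z$ belong to $X'$. These are unmarked inner vertices, so their columns are used by $\phi$, and necessarily by $\phi\setminus Z$. Hence $\phi\setminus Z$ is a union of circuits in $X'$.

By Proposition~\ref{prop:lift}, the cycle $\prod_{i\in I}\theta(S_i,T_i)\cdot z$ bounds in $\widehat K$. Multiplying by the cycles of the other blocks, we see that (\ref{eq:prod}) bounds in $K$. Thus $h_k(K)=0$.

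\medskip\noindent
\emph{Step 5. The case $p=2$, $d=2$.} Here $t=1$. As in Step~2, it suffices to treat $K^\circ$, with mark $v$. Fix a source $u$. Let $K'\subset K^\circ$ consist of the faces with row $u$ empty, and let $K''\subset K'$ consist of those with column $v$ empty as well. By (\ref{eq:min}), $h_k(K')\to h_k(K^\circ)$ is onto.

The group $h_k(K',K'')$ is the direct sum of the groups $h_{k-1}(\Lk_{K'}(u',v))$. On the board without row $u$ these have type $(\alpha-1,\beta)$ and defect $e$, so they vanish by the case $d=1$. Every class therefore comes from $K''$, which lies in a cone with apex $(u,v)$ inside $K^\circ$. This completes the proof of $(P_e)$.
\end{pf}

\section{Tightness of the bound}

In this section $t=\lfloor(q-1)/2\rfloor$ and $s=q-1-t$, so that $st=c_q$.

\subsection{The case $n=qj-c_q$}

Let $j\ge s$ and $n=qj-c_q$. The rows and columns of the $n\times n$ board can be partitioned into $s$ tall blocks of size $0$, $j-s$ tall blocks of size $t$, and $j$ wide blocks of size $s$. Let $z_j$ be the product of their cycles. Its terms have $n-j$ rooks. For $p=3$ it is the product of dominoes used in \cite{SW,VZ}.

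\begin{prop}\label{prop:nonzero}
The cycle $z_j$ is not a boundary mod $p$ in $\Delta_n$.
\end{prop}

The proof maps the chessboard complex to a Koszul complex; for the relation between the two see \cite{RR}. We use Rickard's theorem \cite{Ri} that, for a finite group $G$ and a field $\F$, the bounded derived category of finite-dimensional $\F G$-modules modulo perfect complexes is the stable module category. In particular, a module map vanishes in this quotient only if it factors through a projective module.

\begin{pf}
Let $\F=\F_q$, and let its additive group $G$ act by translation on the space $U$ of polynomials of degree at most $t$ over $\F$. Write $D^iU\subset U^{\otimes i}$ for the symmetric tensors. Multiplication by the Vandermonde determinant identifies $D^{s+1}U$ with the $(s+1)$-st exterior power of the space of polynomials of degree less than $q$. The latter space is the regular representation. As $p\nmid s+1$, the group $G$ permutes its $(s+1)$-element subsets freely. So $D^{s+1}U$ is a free $\F G$-module. (For $q=p$ this fact goes back to \cite{AlFo}.)

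Let $\mathbb P$ be the projective space of one-dimensional quotients of $U$, and let $\cR$ be the kernel of $U\otimes\cO\to\cO(1)$. Let $\mathcal T$ be the bounded derived category of $G$-equivariant coherent sheaves on $\mathbb P$, modulo the thick subcategory generated by all sheaves $\F G\otimes\mathcal E$. The tensor product descends to $\mathcal T$. Since $R\Gamma(\F G\otimes\mathcal E)=\F G\otimes R\Gamma(\mathcal E)$ is perfect, $R\Gamma$ induces a functor from $\mathcal T$ to the stable module category.

Let $\mathcal C=[U\otimes\cO(-1)\to\cO]$, in homological degrees $1$ and $0$. Then $\mathcal C\simeq\cR(-1)[1]$. The degree $k$ term of $\mathcal C^{\otimes b}(a)$ is the sum of the sheaves $U^{\otimes J}\otimes\cO(a-k)$ over the $k$-subsets $J\subset[b]$. A placement of $k$ rooks on an $a\times b$ board, oriented by the order of its columns, defines a map from $U^{\otimes a}\otimes\cO$ to this term. It sends the vector of each occupied row to the slot of the corresponding column, and multiplies the remaining vectors to a section of $\cO(a-k)$.

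This assignment commutes with the differentials. So a cycle $y$ defines a morphism
$$\widehat y:\ U^{\otimes a}\otimes\cO[k]\longrightarrow\mathcal C^{\otimes b}(a)$$
in $\mathcal T$, which is zero if $y$ bounds mod $p$. Products of cycles give tensor products of morphisms, up to sign. We compute $\widehat\theta$ for our three kinds of blocks.

\begin{itemize}
\item For a tall block of size $0$ it is the map $U\otimes\cO\to\cO(1)$.

\item For a tall block of size $t$ the target is $\cR^{\otimes t}(1)[t]$. The map is $\det:U^{\otimes(t+1)}\to\F$ followed by the inclusion $\cO\cong(\bigwedge^t\cR)(1)\to\cR^{\otimes t}(1)$. This inclusion splits, since $t<p$.

\item For a wide block of size $s$ consider the subcomplex
$$\mathcal L=[D^{s+1}U\otimes\cO(-1)\to D^sU\otimes\cO]\subset\mathcal C^{\otimes(s+1)}(s)$$
in degrees $s+1$ and $s$, where $D^sU$ is embedded by the alternating sum over the omitted slot. Then $\widehat\theta$ is the symmetrizer $\nu:U^{\otimes s}\to D^sU$ followed by the inclusions
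$$D^sU\otimes\cO[s]\longrightarrow\mathcal L\longrightarrow\mathcal C^{\otimes(s+1)}(s).$$
The first is invertible in $\mathcal T$, because $D^{s+1}U$ is free. The differential of $\mathcal L$ is onto, with kernel $(D^{s+1}\cR)(-1)$. So the second is, up to twist and shift, the inclusion $D^{s+1}\cR\subset\cR^{\otimes(s+1)}$. For odd $p$ this splits since $s+1<p$. For $p=2$ it is an equality, since $\cR$ has rank one.
\end{itemize}

Suppose that $z_j$ bounds mod $p$. Cancel the split monomorphisms from $\widehat z_j=0$ and apply $R\Gamma$. We find that
$$f=\det{}^{\otimes(j-s)}\otimes\nu^{\otimes j}\otimes\rho:\ U^{\otimes n}\longrightarrow(D^sU)^{\otimes j}\otimes\operatorname{Sym}^sU$$
factors through a projective module, where $\rho:U^{\otimes s}\to\operatorname{Sym}^sU$ is multiplication.

If $p$ is odd, then $s,t+1<p$, so $f$ is a split surjection and its target is projective. But the target has dimension $\binom{p-1}t^{j+1}$, which is prime to $p$. This is a contradiction.

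If $p=2$, then $U$ has a basis $e_1,e_2$, and $s=2$. Let $\eta:\F\to U\otimes U$ send $1$ to $e_1\otimes e_2+e_2\otimes e_1$. Then
$$\nu=\eta\circ\det,\qquad(1\otimes\det)(\eta\otimes1)=1_U=(\det\otimes1)(1\otimes\eta).$$
So $1_U$ factors through $1_U\otimes\det$ and through $1_U\otimes\nu$. It also factors through $1_U\otimes\rho$, namely as $\delta(1\otimes\rho)(\eta\otimes1)$, where $\delta(x\otimes yy')=\det(x,y)y'+\det(x,y')y$. Using these factorizations one after another, we see that $1_U$ factors through $1_U\otimes f$. Hence $U$ is projective. This is impossible, since $\dim U=2$ and $|G|=4$.
\end{pf}

\subsection{The remaining cases}\label{sec:rest}

\begin{theo}\label{thm:tight}
If $j\ge s$ and $n\ge qj-c_q$, or if $1\le j<s$ and $n\ge j(s+1)$, then $\widetilde H_{n-j-1}(\Omega_n;\Z_{(p)})\ne0$. If $j\ge j_0$ and $n\ge qj-c_q$, then $\widetilde H_{n-j-1}(\Omega_n;\Z)$ has an element of order $p$.
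\end{theo}

\begin{pf}
Let $n_1$ be the smallest value of $n$ allowed in the statement. Then $h_{n_1-j}(\Delta_{n_1})\ne0$. For $j\ge s$ this is Proposition~\ref{prop:nonzero}. For $j<s$ take the product of $j$ tall blocks of size $0$ and $j$ wide blocks of size $s$. It is a factor of $z_s$, so it does not bound.

Filtering $\Delta_{n_1}$ as in (\ref{eq:circ}), we find $h_{n'-j}(\Omega_{n'})\ne0$ for some $n'$ with $j\le n'\le n_1$. Proposition~\ref{prop:mono} gives the first assertion.

Let $j\ge j_0$, and choose a prime $p'$ with $q<p'<2q$. Then $\kappa_{p'}<j_0$, so $n_1<p'j-\kappa_{p'}$. By Theorem~\ref{thm:uniform} for the prime $p'$, the group $\widetilde H_{n_1-j-1}(\Omega_{n_1};\Z)$ is finite. Its localization at $p$ is non-zero, so it has an element of order $p$. Now apply Proposition~\ref{prop:mono} again.
\end{pf}

\begin{cor}\label{cor:range}
The equivalence (\ref{eq:range}) holds for all $n\ge qj_0$. That is, $Sym_*^{(n-1)}$ has non-zero homology mod $p$ exactly in the degrees $i_p(n)+1,\dots,n-1$.
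\end{cor}

\begin{pf}
We have $\lfloor(n+c_q)/q\rfloor\ge j_0$ and $\dim\Omega_n=n-2$. Apply Theorems~\ref{thm:main} and \ref{thm:tight} and the universal coefficient theorem.
\end{pf}

\begin{cor}
For all large $n$, the group $\widetilde H_i(\Omega_n;\Z)$ is zero for $i<i_3(n)$ and is a non-trivial finite $3$-group for $i_3(n)\le i<i_2(n)$.
\end{cor}

\begin{pf}
Use Theorems~\ref{thm:main} and \ref{thm:tight} for $p=2,3$. For $p\ge5$ use the range $n<5j-18$ noted after Theorem~\ref{thm:uniform}.
\end{pf}

Since $i_3(n)=\mu_n+2$ for $n\not\equiv2\pmod3$, the conjecture of \cite{VZ} fails for all large such $n$.

For $s\le j<j_0$ our results show only that the first $n$ with $h_{n-j}(\Omega_n)\ne0$ lies between $qj-\kappa_q$ and $qj-c_q$. Some restriction on $j$ in Theorem~\ref{thm:main} is necessary, because Ault and Fiedorowicz \cite{AF} observed that there is rational homology as soon as $n\ge j(j+1)/2$. We expect this to be the only exception, but we have not proved it.

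\bigskip\noindent{\bf Conjecture:} For every prime $p$ and every $j\ge1$,
$$\widetilde H_{n-j-1}(\Omega_n;\Z_{(p)})\ne0\iff n\ge\min\{\,j(j+1)/2,\ j+N(j,j)\,\}.$$

\section{Relatives of $\Omega_n$}

Several complexes between $\Omega_n$ and $\Delta_n$ have been studied. The directed matching complex $\Delta_n^{DM}$ of Bj\"orner and Welker \cite{BW} forbids loops. The filtrations of $\Delta_n$ and $\Delta_n^{DM}$ introduced in \cite{VZ} bound the number of circuits. All these complexes are of circuit type, and for large $n$ they have the same connectivity at each prime.

\begin{prop}
Let $n\ge qj_0$, and let $K$ be any complex of circuit type with $X=[n]$ and $A=B=\emptyset$. Then the least $i$ with $\widetilde H_i(K;\F_p)\ne0$ is $i_p(n)$.
\end{prop}

\begin{pf}
Theorem~\ref{thm:main} gives vanishing below $i_p(n)$. Put $j=\lfloor(n+c_q)/q\rfloor$ and $n_1=qj-c_q\le n$. By Theorem~\ref{thm:main} and the filtration (\ref{eq:circ}), the map $h_{n_1-j}(\Omega_{n_1})\to h_{n_1-j}(\Delta_{n_1})$ is onto. Its target is non-zero by Proposition~\ref{prop:nonzero}. By Proposition~\ref{prop:mono}, the map $h_{n-j}(\Omega_n)\to h_{n-j}(\Delta_n)$ is then non-zero too, and it factors through $h_{n-j}(K)$.
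\end{pf}

\end{document}
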